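\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal Market-Clearing Errors\\ in Course Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pseudo-markets for course seats clear only approximately. With $M$ courses and schedules of at most $k$ courses, Kornbluth and Kushnir show that some equilibrium with priority-specific prices has aggregate error at most $\sqrt{kM/2}$. We show that this bound can be met while every single course clears to within $O(\sqrt{k})$ seats. Earlier course-by-course guarantees are linear in $k$ and do not retain the aggregate bound. The proof rests on a strengthening of the recently proved Koml\'os theorem. Both of our bounds are optimal in order, however unequal the budgets, and the aggregate bound is asymptotically exact. Even without priorities, no fixed amount of budget inequality lowers the order of either error.
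\end{abstract}

\thispagestyle{empty}
\newpage

A university that assigns courses through a market with artificial money has to accept that the market may not clear. Seats are indivisible, students want combinations of them, and a small change in prices can make a student replace her entire schedule. Some courses therefore end up above capacity, and others have empty seats despite a positive price. A registrar needs to know how large these errors can be, both in total and in any one classroom.

\citet{KK} answer the first of these questions for markets in which courses give priority to some students over others. Suppose that there are $M$ courses and that each student takes at most $k$ of them. Their main theorem provides an equilibrium, with budgets as close to equal as one likes, whose vector of errors has Euclidean norm at most $\sqrt{kM/2}$. This extends the bound of \citet{Budish} for markets without priorities. It leaves open how the error is spread: all of it could fall on one course. A second approach limits over-enrollment to $k-1$ seats in each course \citep{Lin,NV}, but gives up the aggregate bound.

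In this paper, we determine the order of the course-by-course error and show that controlling it costs nothing in the aggregate. Our first result is that a single equilibrium satisfies
\[
\|z\|_2\le\sqrt{kM/2}\qquad\text{and}\qquad |z_c|\le\min\{2k-1,\;C\sqrt{k}\}\ \text{ for every course } c,
\]
where $z$ is the vector of errors and $C$ is a universal constant. The result holds for arbitrary preferences and priorities, and for almost every vector of budgets fixed in advance. If the aggregate bound is not required, every course can be cleared to within $10\sqrt{k}$ seats. Alternatively, no course is over-enrolled and no course with a positive price has more than $20\sqrt{k}$ empty seats.

The square root comes from the Koml\'os conjecture in discrepancy theory, proved by \citet{GFL}. Once that theorem is available, the course-by-course bound alone follows from known techniques. The difficulty is to keep the aggregate bound with no loss in its constant. For this we prove that vectors of length at most one can be signed so that their sum has bounded coordinates \textit{and} a squared length no larger than the average over all signings.

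We then ask whether a designer could do better by tolerating more unequal budgets. In the worst case, she gains little. For infinitely many $k$ we construct problems with three priority levels in which every equilibrium, with any budgets, has aggregate error at least $\sqrt{(k-1)M/2}$. Hence the constant in the aggregate bound is asymptotically exact, and the order $\sqrt{k}$ per course cannot be reduced. A second construction has no priorities and gives all students the same preferences. It shows that errors of order $\sqrt{kM}$ and $\sqrt{k}$ persist under any fixed ratio between the largest and smallest budgets, once there are enough courses.

\medskip
{\bf Literature review.} This paper belongs to the literature on deterministic pseudo-markets that begins with \citet{Budish}. Besides his existence theorem, Budish gives an example based on Hadamard matrices in which his bound is attained when budget inequality is sufficiently small. We take the use of such matrices from him. Our lower bounds differ in holding for every level of budget inequality. The cutoff structure of prices goes back to \citet{He}, and we use the description of these prices by one number per course due to \citet{KK}.

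Course-by-course bounds linear in $k$ are obtained through iterative rounding by \citet{NPV}, \citet{NV}, and, with weak priorities, \citet{Lin}. \citet{NTV} draw budgets from continuous distributions, clear the market in expectation, and then round. The first step of our existence proof is their argument, carried out with priority-specific prices. To our knowledge, no earlier paper on these markets gives a course-by-course bound that is sublinear in $k$ and independent of $M$.

Our rounding arguments draw on discrepancy theory. We use the Koml\'os theorem of \citet{GFL} as a black box, with the improved constant of \citet{AS}; \citet{KL} give an elementary proof. We also use the bit-by-bit rounding of \citet{LSV} and the method of \citet{BF}. \citet{Bansal} combines the latter with the concentration of randomized rounding, losing constant factors on both sides; our aggregate bound loses none. One step of our proof uses a matrix of the kind that bounds the covariance of the Gram--Schmidt walk in \citet{HSSZ}.

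Section \ref{sec:env} describes the model. Section \ref{sec:pmp} states the existence theorem and the balancing theorem behind it. Section \ref{sec:lower} presents the lower bounds, and Section \ref{sec:disc} lists what remains open. All proofs are in Appendices \ref{app:proofs} and \ref{app:balancing}.

\section{Environment}
\label{sec:env}

We work in the model of \citet{KK}. A course allocation problem has the following components.
\begin{itemize}[itemsep=0pt]
\item A set of students ${\cal S}=\{1,\dots,N\}$ and a set ${\cal C}$ of $M$ courses.
\item An integer capacity $q_c\ge 0$ for each course $c$.
\item For each student $s$, a strict preference $\succ_s$ over \textit{schedules}, which are subsets of ${\cal C}$. A schedule is \textit{acceptable} if it is preferred to $\varnothing$. Acceptable schedules contain at most $k$ courses. Preferences are otherwise unrestricted.
\item A priority level $r_{s,c}\in\{1,\dots,R\}$ for each student $s$ and course $c$. Higher levels are better, and ties are allowed. The case $R=1$ is the model without priorities.
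\end{itemize}
We identify a schedule with its indicator vector in $\{0,1\}^M$. An \textit{allocation} $x=(x_s)_{s\in{\cal S}}$ gives a schedule to each student, and it is \textit{feasible} if $\sum_s x_{s,c}\le q_c$ for all $c$. We write $\|\cdot\|_2$ for the Euclidean norm, $\|\cdot\|_\infty$ for the largest absolute value of a coordinate, and $\one$ for the vector of ones.

\section{Pseudo-Markets with Priorities}
\label{sec:pmp}

Fix a level of budget inequality $\beta\ge0$ and a number $\overline b>1+\beta$, which serves as a price that no student can pay.

\begin{definition}
\label{def:eq}
An allocation $x$, prices $p=(p_{c,r})$, and budgets $b\in[1,1+\beta]^N$ form a \textbf{Pseudo-Market Equilibrium with Priorities} (an \textbf{equilibrium}, for short) if:
\begin{enumerate}[itemsep=0pt]
\item For each student $s$, $x_s$ is her best schedule among those $y$ with $\sum_{c\in y}p_{c,r_{s,c}}\le b_s$.
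\item For each course $c$, there is a cutoff $r_c^*\in\{1,\dots,R\}$ with
\begin{equation}
p_{c,r}=0\ \text{ if } r>r_c^*,\qquad 0\le p_{c,r_c^*}<\overline b,\qquad p_{c,r}\ge\overline b\ \text{ if } r<r^*_c.\tag{$\ast$}\label{eq:cutoff}
\end{equation}
\end{enumerate}
Course $c$ is \textbf{priced} if $p_{c,1}>0$ and \textbf{free} otherwise. The \textbf{error} of the equilibrium is the vector $z$ with $z_c=\sum_s x_{s,c}-q_c$ for priced courses and $z_c=\max(\sum_s x_{s,c}-q_c,0)$ for free courses.
\end{definition}

\noindent \citet{KK} call this an $(\alpha,\beta)$-equilibrium when $\|z\|_2\le\alpha$. Their Theorem 1 states that, for every $\beta>0$, some budgets admit an equilibrium with $\|z\|_2\le\sqrt{kM/2}$.

One can reach that bound by finding lotteries over schedules that clear the market in expectation and then drawing each student's schedule independently. Independent draws are good on average across courses, but they do not protect any particular course. We instead coordinate the students' schedules so that every course is protected and the average is no worse.

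\begin{theorem}[Existence]
\label{thm:existence}
There is a universal constant $C$ with the following property. In any course allocation problem, for any $\beta>0$ and Lebesgue-almost every $b\in[1,1+\beta]^N$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item some equilibrium with budgets $b$ satisfies both
\[
\|z\|_2\le\sqrt{kM/2}\qquad\text{and}\qquad\|z\|_\infty\le\min\{2k-1,\;C\sqrt{k}\};
\]
\item some equilibrium with budgets $b$ satisfies $\|z\|_\infty\le10\sqrt{k}$;
\item some equilibrium with budgets $b$ is feasible and satisfies $\|z\|_\infty\le20\sqrt{k}$.
\end{enumerate}
\end{theorem}

\noindent The proof, in Appendix \ref{app:proofs}, gives $C=5200$. The term $C\sqrt{k}$ thus identifies the order of growth, while $2k-1$ is the operative bound for schedules of realistic size. In the university studied by \citet{KK}, $k=5$ and $M=756$. Their theorem allows an error of $43$ seats in one course; part (a) keeps the same aggregate guarantee and allows at most $9$. Part (b) improves on the known over-enrollment bound of $k-1$ once $k$ exceeds about one hundred.

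The Pseudo-Market with Priorities mechanism of \citet{KK} first draws budgets uniformly from $[1,1+\beta]$ and then looks for an equilibrium. Theorem \ref{thm:existence} shows that, with probability one, it can meet these bounds without adjusting the budgets it has drawn. Their Theorems 2--4 do not depend on the size of the error. The allocations in Theorem \ref{thm:existence} are therefore approximately stable and approximately priority-constrained efficient in their sense. If $\beta\le1/(k-1)$, they also bound envy toward students of weakly lower priority by a single course.

\subsection{Balancing in Two Norms}

The only deep result that we take from the literature is the following.

\begin{theorem*}[Koml\'os theorem; \citealp{GFL}]
There is a universal constant $K$ such that, for any $a_1,\dots,a_n\in\R^m$ with $\|a_i\|_2\le1$, some signs $\eps_i\in\{-1,1\}$ satisfy $\|\sum_i\eps_ia_i\|_\infty\le K$.
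\end{theorem*}

\noindent \citet[Theorem 1.1]{GFL} prove this with $K=3\sqrt{2\pi}$, and \citet{AS} lower the constant to $6.9013$. We take $K=7$. Any other admissible value would change only the numerical constants in our results.

Uniformly random signs give $\mathbb{E}\|\sum_i\eps_ia_i\|_2^2=\sum_i\|a_i\|_2^2$. The signings of the Koml\'os theorem can be exponentially rare, however, so this identity says nothing about them. Our next result shows that one signing meets both standards.

\begin{theorem}[Balancing]
\label{thm:balancing}
For any $a_1,\dots,a_n\in\R^m$ with $\|a_i\|_2\le1$, there are signs $\eps_i\in\{-1,1\}$ with
\[
\Big\|\sum_i\eps_ia_i\Big\|_\infty\le 3620\qquad\text{and}\qquad\Big\|\sum_i\eps_ia_i\Big\|_2^2\le\sum_i\|a_i\|_2^2 .
\]
\end{theorem}

\noindent The second inequality is an equality for orthogonal vectors, so the proof has no slack to spend. We measure the distance from orthogonality by the sum of the positive eigenvalues of the off-diagonal part of the Gram matrix. A first fractional move gains a fixed fraction of this quantity. A bounded number of further moves push the fractional signs close to $\pm1$ without using up the gain. The final rounding then loses no more than was gained. The details are in Appendix \ref{app:balancing}.

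\section{Limits to Market Clearing}
\label{sec:lower}

A \textit{skew Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ with entries $\pm1$, $H^\T H=nI$, and $H+H^\T=2I$. One exists when $n-1$ is a prime congruent to $3$ modulo $4$ \citep{Paley}. One also exists when $n$ is a power of two, because the map $H\mapsto\left(\begin{smallmatrix}H&H\\-H^\T&H^\T\end{smallmatrix}\right)$ doubles the order.

\begin{theorem}[Tightness]
\label{thm:tight}
Let $k\ge2$, suppose that a skew Hadamard matrix of order $2k$ exists, and let $M$ be a multiple of $2k$. There is a course allocation problem with $R=3$ in which, for every $\beta\ge0$, every equilibrium satisfies
\[
\|z\|_2\ge\sqrt{(k-1)M/2}\qquad\text{and hence}\qquad\|z\|_\infty\ge\sqrt{(k-1)/2}.
\]
\end{theorem}

\noindent For other values of $k$ and $M$, we can use shorter schedules and add courses that nobody wants. Take the largest power of two $k'\le k$. Since $(k'-1)/2\ge k/6$, the worst-case course-by-course error lies between $\sqrt{k/6}$ and $10\sqrt{k}$ for all $k\ge2$, $M\ge2k$, and $\beta>0$. By the prime number theorem for arithmetic progressions, there are also admissible $k'\le k$ with $k'/k\to1$. The worst-case aggregate error is therefore $(1-o(1))\sqrt{kM/2}$ as $k\to\infty$ and $M/k\to\infty$, for every $\beta>0$.

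In the proof of Theorem \ref{thm:tight}, priorities make budgets almost irrelevant. Without priorities, budgets matter a great deal: sufficiently unequal budgets reproduce a serial dictatorship, which clears the market exactly. One might hope that some fixed amount of inequality already removes the error. The following example shows why it does not.

\begin{example}
Let $R=1$ and $k=2$. There are $L$ layers of three courses, each course with one seat, and $L+1$ students with the same preferences. The acceptable schedules are the pairs of courses within a layer, and higher layers are preferred. Consider an equilibrium with $z=0$. At most one pair per layer is assigned, so some student gets nothing and every pair costs more than $1$. Each layer then has a priced course, so exactly one of its pairs is assigned, say $\{c,c'\}$, and its third course $c''$ is empty and free. The pairs $\{c,c''\}$ and $\{c',c''\}$ must be unaffordable to the student served in the layer below. Hence each of $c$ and $c'$ costs more than her whole schedule. The price of the assigned pair more than doubles from layer to layer, and $1+\beta>2^L$.
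\end{example}

To force large errors, we replace the three pairs by a \textit{symmetric $(n,k,g)$-design}. This is an $n\times n$ matrix $B$ of zeros and ones with all row and column sums equal to $k$ and $B^\T B=BB^\T=(k-g)I+g\one\one^\T$.

\begin{theorem}[Budget Inequality]
\label{thm:budgets}
Let $k$ be even, suppose that a symmetric $(n,k,g)$-design with $1\le g\le k/2$ exists, and let $M$ be a multiple of $n$. There is a course allocation problem without priorities, in which all students have the same preferences, such that for every $\beta\ge0$ every equilibrium satisfies
\[
\|z\|_2^2\ge\frac{k-g}{4}\big(M-2kn\ln(1+\beta)\big).
\]
If $M>2kn\ln(1+\beta)$, every equilibrium also satisfies $\|z\|_\infty\ge\sqrt{k-g}/2$.
\end{theorem}

\noindent When $k$ is a power of two, the complements of the hyperplanes in a binary projective space form a design with $n=2k-1$ and $g=k/2$. At $\beta=1/(k-1)$, the level of inequality used by \citet{KK}, a problem with $6k-3$ courses then forces an error of $\sqrt{k/8}$ in some course. When $k-1$ is an odd prime power, a projective plane gives $g=1$. For any fixed $\beta$, the lower bound on $\|z\|_2$ is then asymptotic to $\sqrt{(k-1)M}/2$ as $M$ grows.

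\section{Discussion}
\label{sec:disc}

For general preferences, the error that a pseudo-market must tolerate is of order $\sqrt{k}$ seats per course and $\sqrt{kM}$ in the aggregate. One equilibrium attains both orders, with the asymptotically best aggregate constant. In the worst case, a designer who accepts any fixed amount of budget inequality, and the envy that comes with it, obtains at most a constant-factor improvement in market clearing.

Our results stop short in several respects. We have not closed the gap between $\sqrt{(k-1)M/2}$ and $\sqrt{kM/2}$, and we do not know the best constant in the course-by-course bound. For small $k$, we have not shown that the aggregate bound is compatible with over-enrollment of at most $k-1$ seats, the combination sought by the algorithm of \citet{KK}; we obtain $2k-1$. Our lower bounds rely on strong complementarities, so additive preferences may allow smaller errors. Finally, Theorem \ref{thm:existence} is an existence result based on Brouwer's theorem, and we make no claim about the cost of computing these equilibria.

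\newpage
\appendix
\renewcommand{\theequation}{\thesection\arabic{equation}}
\renewcommand{\thelemma}{\thesection\arabic{lemma}}
\setcounter{equation}{0}

\section{Appendix: Proofs}
\label{app:proofs}

We begin with a version of the rounding argument of \citet{LSV} that also tracks a quadratic function. It is used in the proofs of Theorems \ref{thm:existence} and \ref{thm:balancing}.

Let ${\cal J}$ be a finite set partitioned into groups, and let $\Lambda$ be the set of nonnegative vectors in $\R^{\cal J}$ whose entries sum to one on each group. A \textit{pairing} is a collection of disjoint pairs $\{i_1,j_1\},\dots,\{i_n,j_n\}$, each contained in a group. A \textit{signing} of this pairing is a vector $\delta=\sum_h\eps_h(e_{i_h}-e_{j_h})$, where $\eps_h\in\{-1,1\}$ and the $e_i$ are the coordinate vectors.

\begin{lemma}
\label{lem:bits}
Let $X$ be a linear map on $\R^{\cal J}$, and let $\Phi$ be a polynomial of degree at most two with quadratic part $\Phi_2$. Suppose that every pairing has a signing $\delta$ with $\|X\delta\|_\infty\le\kappa$ and $\Phi_2(\delta)\le0$. Then, for every $\lambda\in\Lambda$, there is an integral $\hat\lambda\in\Lambda$ with $\|X(\hat\lambda-\lambda)\|_\infty\le\kappa$ and $\Phi(\hat\lambda)\le\Phi(\lambda)$.
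\end{lemma}

\begin{proof}
Suppose first that all entries of $\lambda$ are multiples of $2^{-\ell}$, with $\ell\ge1$. Each group contains an even number of entries that are odd multiples of $2^{-\ell}$. Pair them, and let $\delta$ be a signing as in the hypothesis. Both vectors $\lambda\pm2^{-\ell}\delta$ belong to $\Lambda$, and their entries are multiples of $2^{-(\ell-1)}$. The average of $\Phi$ at these two vectors is $\Phi(\lambda)+4^{-\ell}\Phi_2(\delta)\le\Phi(\lambda)$. Move to one at which $\Phi$ is no larger, and repeat until the vector is integral. The total change in $X\lambda$ has $\|\cdot\|_\infty$-norm at most $\kappa\sum_{\ell\ge1}2^{-\ell}=\kappa$.

For general $\lambda$, take dyadic points of $\Lambda$ converging to $\lambda$. As $\Lambda$ has finitely many integral points, one $\hat\lambda$ serves along a subsequence, and both inequalities pass to the limit.
\end{proof}

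\medskip
\noindent{\bf Proof of Theorem \ref{thm:existence}.} Fix nondegenerate closed intervals $I_s\subseteq[1,1+\beta]$, one for each student. Steps 1--5 prove each of (a), (b), and (c) for some $b\in\prod_sI_s$. Step 6 passes to almost every $b$.

\medskip
\noindent{\bf Step 1: clearing in expectation.} Let $\overline t=(R-1)\overline b+1+\beta$. Following \citet{KK}, associate with $t\in[0,\overline t]^M$ the prices
\[
p_{c,r}(t)=\max(t_c-(r-1)\overline b,\,0).
\]
They satisfy \eqref{eq:cutoff} with $r_c^*=\lfloor t_c/\overline b\rfloor+1\le R$, and course $c$ is priced exactly when $t_c>0$.

Let $\pi_s(y,t)$ be the cost of schedule $y$ to student $s$. She demands $y$ exactly when
\[
\pi_s(y,t)\le b_s<\min_{y'\succ_sy}\pi_s(y',t),
\]
where the minimum over an empty set is $+\infty$. Let $\lambda_{s,y}(t)$ be the probability of this event when $b_s$ is uniform on $I_s$. Costs are continuous in $t$, so $\lambda_{s,y}(t)$ is too. For any array $\mu=(\mu_{s,y})$, write $d(\mu)=\sum_{s,y}\mu_{s,y}\,y\in\R^M$. Expected demand is then $d(\lambda(t))$.

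Let $q'\in\R_+^M$ be a vector of target capacities. By Brouwer's theorem, the map that sends $t$ to the projection of $t+d(\lambda(t))-q'$ onto $[0,\overline t]^M$ has a fixed point. Fix such a $t$, and write $\lambda=\lambda(t)$. We claim that
\begin{equation}
\label{eq:clear}
d_c(\lambda)\le q'_c\ \text{ for all } c,\quad\text{with equality if $c$ is priced.}
\end{equation}
If $t_c<\overline t$, this is the fixed point condition. If $t_c=\overline t$, that condition gives $d_c(\lambda)\ge q'_c$. In this case all students face a price of at least $1+\beta$, so $d_c(\lambda)=0$, and equality holds again.

Call an allocation $x$ a \textit{selection} from $\lambda$ if $\lambda_{s,x_s}>0$ for all $s$. For any selection, each student $s$ has a budget in $I_s$ at which she demands $x_s$. Thus every selection is an equilibrium allocation at prices $p(t)$. Put $\xi=\sum_sx_s-d(\lambda)$. When $q'=q$, \eqref{eq:clear} gives $z_c=\xi_c$ for priced courses and $0\le z_c\le\max(\xi_c,0)$ for free ones. Hence
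\begin{equation}
\label{eq:zxi}
|z_c|\le|\xi_c|\quad\text{for all } c.
\end{equation}
We take $q'=q$ except in the proof of (c).

\medskip
\noindent{\bf Step 2: shrinking the lotteries.} For a profile $\mu$ of lotteries, let $m_s(\mu)$ be the size of the support of $\mu_s$. Let $E(\mu)$ be the space of arrays that vanish outside the support of $\mu$ and sum to zero for each student. Its dimension is $\sum_s(m_s(\mu)-1)$.

If $\dim E(\lambda)>M$, some nonzero $\delta\in E(\lambda)$ has $d(\delta)=0$. Moving along $\delta$ until an entry vanishes shrinks the support and preserves $d(\lambda)$. A selection from the new profile is also a selection from the old one. We may therefore assume that $\dim E(\lambda)\le M$, and then
\[
\sum_s\big(1-\|\lambda_s\|_2^2\big)\le\sum_s\Big(1-\frac1{m_s(\lambda)}\Big)\le\sum_s\frac{m_s(\lambda)-1}{2}\le\frac M2.
\]
From now on, let ${\cal J}$ be the support of $\lambda$, with one group for each student. The integral points of $\Lambda$ are the selections. Define
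\[
\Phi(\mu)=\|d(\mu)-d(\lambda)\|_2^2-k\|\mu\|_2^2,\qquad\text{so that}\qquad\Phi_2(\delta)=\|d(\delta)\|_2^2-k\|\delta\|_2^2 .
\]
A selection $\hat\lambda$ has $\|\hat\lambda\|_2^2=N$. Consequently,
\begin{equation}
\label{eq:aggregate}
\Phi(\hat\lambda)\le\Phi(\lambda)\quad\Longrightarrow\quad\|\xi\|_2^2\le k\sum_s\big(1-\|\lambda_s\|_2^2\big)\le\frac{kM}{2}.
\end{equation}

\medskip
\noindent{\bf Step 3: the aggregate bound together with $C\sqrt{k}$.} Consider a pairing with $n$ pairs, whose $h$th pair consists of schedules $y_h$ and $y'_h$ of one student. Then $\|y_h-y'_h\|_2^2\le2k$. Apply Theorem \ref{thm:balancing} to the vectors $(y_h-y'_h)/\sqrt{2k}$. The resulting signing $\delta$ satisfies
\[
\|d(\delta)\|_\infty\le3620\sqrt{2k}\qquad\text{and}\qquad\|d(\delta)\|_2^2\le2kn=k\|\delta\|_2^2 .
\]
Lemma \ref{lem:bits}, with $X=d$, yields a selection with $\Phi(\hat\lambda)\le\Phi(\lambda)$ and $\|\xi\|_\infty\le3620\sqrt{2k}\le5200\sqrt{k}$. By \eqref{eq:zxi} and \eqref{eq:aggregate}, it has $\|z\|_2\le\sqrt{kM/2}$ and $\|z\|_\infty\le5200\sqrt{k}$.

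\medskip
\noindent{\bf Step 4: the aggregate bound together with $2k-1$.} We round $\lambda$ in a different way. Start at $\mu=\lambda$, and suppose that the current profile $\mu$ is not integral. Write $m_s=m_s(\mu)$ and $W=\dim E(\mu)\ge1$. Let $j_{s,c}$ be the number of schedules in the support of $\mu_s$ that contain $c$. The restriction of the linear functional $d_c$ to $E(\mu)$ has squared norm
\[
\nu_c=\sum_s\frac{j_{s,c}(m_s-j_{s,c})}{m_s}.
\]
Since $j_{s,c}(m_s-j_{s,c})\le j_{s,c}(m_s-1)$ and $\sum_cj_{s,c}\le km_s$, we have $\sum_c\nu_c\le kW$. Call $c$ \textit{heavy} if $\nu_c>k$. The number $f$ of heavy courses is less than $W$.

Let $U\subseteq E(\mu)$ be the subspace on which $d_c$ vanishes for all heavy $c$, so that $\dim U\ge W-f\ge1$. The trace on $U$ of the quadratic form $\|d(\delta)\|_2^2$ is at most
\[
\sum_{c\text{ not heavy}}\nu_c\le k(W-f)\le k\dim U.
\]
Hence some nonzero $\delta\in U$ has $\Phi_2(\delta)\le0$. The function $\Phi$ is concave on the segment $\Lambda\cap(\mu+\R\delta)$, so it is at most $\Phi(\mu)$ at one endpoint. Move to that endpoint. The support shrinks, so after finitely many moves we reach a selection with $\Phi(\hat\lambda)\le\Phi(\lambda)$.

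Fix a course $c$, and consider the first profile in this process at which $c$ is not heavy. One exists, as $\nu_c=0$ at the end. Up to that profile, $d_c$ has not changed. Each student with $0<j_{s,c}<m_s$ contributes at least $1/2$ to $\nu_c$, so there are at most $2k$ such students. Only their probabilities of taking $c$ can change later, and each changes by less than one. Thus $|\xi_c|<2k$. Since $z_c$ is an integer, \eqref{eq:zxi} gives $|z_c|\le2k-1$, and \eqref{eq:aggregate} gives the aggregate bound. Using whichever of Steps 3 and 4 gives the smaller bound proves (a).

\medskip
\noindent{\bf Step 5: parts (b) and (c).} Let $\Delta=K\sqrt{2k}\le10\sqrt{k}$. Repeat Step 3 with $\Phi=0$ and with the Koml\'os theorem in place of Theorem \ref{thm:balancing}. This gives a selection with $\|\xi\|_\infty\le\Delta$, and (b) follows from \eqref{eq:zxi}.

For (c), do the same with $q'_c=\max(q_c-\Delta,0)$. If $q_c\ge\Delta$, then by \eqref{eq:clear} enrollment in $c$ is at most $q_c$, and it is at least $q_c-2\Delta$ if $c$ is priced. If $q_c<\Delta$, then $d_c(\lambda)=0$. No selection enrolls anyone in $c$, and $|z_c|\le q_c<\Delta$.

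\medskip
\noindent{\bf Step 6: almost every budget vector.} Fix one of the three parts, and let ${\cal B}$ be the set of budget vectors for which it holds. The intervals $I_s$ were arbitrary, so ${\cal B}$ is dense in $[1,1+\beta]^N$.

Now fix an allocation, a vector of cutoffs, and a set of priced courses. There are finitely many such choices, and each determines $z$. The pairs $(p,b)$ that form an equilibrium with these data are described by weak and strict linear inequalities, so their projection on $b$ is convex. Thus ${\cal B}$ is a finite union of convex sets. By density, the closures of these sets cover $[1,1+\beta]^N$. The boundary of a convex set has measure zero, so ${\cal B}$ has full measure.\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:tight}.} We construct a problem with $2k$ courses in which every equilibrium has $\|z\|_2^2\ge k(k-1)$. For larger $M$, take $M/(2k)$ disjoint copies, with each student's acceptable schedules inside her own copy. The argument below applies to each copy separately, and the squared errors add up to at least $(k-1)M/2$.

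\medskip
\noindent\textit{Construction.} Label the courses $0,\dots,2k-1$, and let $H$ be a skew Hadamard matrix with columns $h_0,\dots,h_{2k-1}$. Replacing $H$ by $DHD$, where $D=\diag(h_0)$, we may assume that $h_0=\one$. For $i\ge1$, the column $h_i$ then has $k$ entries of each sign, with $H_{ii}=1$ and $H_{0i}=-1$. For $i\ge1$, let $A_i$ and $B_i$ be the sets on which $h_i$ equals $1$ and $-1$, respectively. Let $A_0=B_1$ and $B_0=\varnothing$. For every $i$, we have $i\in A_i\setminus B_i$. As vectors,
\[
A_i-B_i=h_i\quad(i\ge1),\qquad A_0-B_0=v:=\tfrac12(h_0-h_1).
\]
There are two kinds of students.
\begin{itemize}[itemsep=0pt]
\item There are $n_i$ students of \textit{type $i$}, where $n_0=4k$, $n_1=8k^2$, and $n_i=8k^2+1$ for $i\ge2$. They rank $A_i$ first and $B_i$ second, and they find no other schedule acceptable. Their priority is $1$ in course $i$ and $3$ in all other courses.
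\item Each course $c$ has $F=\sum_in_i+k+1$ \textit{buffer students}, whose only acceptable schedule is $\{c\}$. Their priority is $2$ in all courses.
\end{itemize}
The capacities are $q=F\one+\sum_i\frac{n_i}{2}(A_i+B_i)$. They are integers because $n_0$ and $\sum_{i\ge1}n_i$ are even and $A_i+B_i=\one$ for $i\ge1$.

\medskip
\noindent\textit{The form of the error.} Consider any equilibrium. We may assume that $\|z\|_2\le k$, as otherwise we are done. By \eqref{eq:cutoff}, a course that has a positive price at some level is unaffordable at all lower levels. If $p_{c,3}>0$, then $c$ is priced and enrolls no buffer student, so $z_c\le\sum_in_i-F<-k$. This is impossible. Hence $p_{c,3}=0$ for all $c$. A student of type $i$ thus pays nothing for $B_i$ and $p_{i,1}$ for $A_i$, and she takes one of the two.

Let $n_i/2+u_i$ be the number of students of type $i$ who take $A_i$, so that $|u_i|\le n_i/2$. Let $u'=(0,u_1,\dots,u_{2k-1})$, and define $w$ by
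\[
z=Hu'+u_0v+w .
\]
If course $c$ is priced, then $-w_c$ is the number of its buffer students who are not enrolled. When this number is positive, $p_{c,2}>0$, so no student of type $c$ takes $A_c$. If course $c$ is free, all its buffer students enroll, all students of type $c$ take $A_c$, and $w_c\ge0$ is its number of empty seats. Therefore,
\begin{equation}
\label{eq:signs}
w_c<0\ \Longrightarrow\ u_c=-n_c/2,\qquad\qquad w_c>0\ \Longrightarrow\ u_c=n_c/2 .
\end{equation}
In particular, $w_cu_c\ge0$ for all $c$.

\medskip
\noindent\textit{The vector $w$ vanishes.} Since $H+H^\T=2I$, we have $u'\cdot Hu'=\|u'\|_2^2$. Using $|u_0|\le2k$ and $\|v\|_2=\sqrt{k}$,
\[
k\|u'\|_2\ge z\cdot u'\ge\|u'\|_2^2-2k^{3/2}\|u'\|_2 .
\]
So $\|u'\|_2\le k+2k^{3/2}<4k^2\le n_i/2$ for all $i\ge1$, and \eqref{eq:signs} gives $w_i=0$ for $i\ge1$. Summing the coordinates of $z$ now gives $\one\cdot z=ku_0+w_0$. The two terms on the right do not have opposite signs, so $k|u_0|\le|\one\cdot z|\le k\sqrt{2k}$. Hence $|u_0|<2k=n_0/2$, and $w_0=0$ as well.

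\medskip
\noindent\textit{The bound.} For $i\ge2$, the column $h_i$ is orthogonal to $v$ and to the other columns, so $z\cdot h_i=2ku_i$. Also, $|u_i|\ge1/2$ because $n_i$ is odd. By Bessel's inequality,
\[
\|z\|_2^2\ge\sum_{i\ge2}\frac{(z\cdot h_i)^2}{2k}\ge(2k-2)\cdot\frac{2k}{4}=k(k-1).
\]
This proves the theorem.\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{theorem:budgets-alias}.}\label{proof:budgets} Let $B$ be the design. Multiplying $B^\T B=(k-g)I+g\one\one^\T$ by $\one$ gives $k^2=k-g+gn$. As $g\le k/2$,
\begin{equation}
\label{eq:design}
\frac{k^2}{gn}=\Big(1-\frac{k-g}{k^2}\Big)^{-1}\ge\Big(1-\frac1{2k}\Big)^{-1}>e^{1/(2k)} .
\end{equation}

\noindent\textit{Construction.} Divide the courses into $L=M/n$ layers of $n$ courses. In each layer, the $n$ columns of $B$ define $n$ schedules, which we call \textit{blocks}. The acceptable schedules are the blocks. All students use the same ranking, in which blocks of higher layers come first. Let $\alpha=\sqrt{kM}$. Every course has capacity $\overline q=k(m+\tfrac12)$, which is an integer because $k$ is even. By \eqref{eq:design}, we can choose the integer $m$ so large that $\overline q>\alpha$ and
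\begin{equation}
\label{eq:large}
\frac{k^2}{gn}\cdot\frac{\overline q-\alpha}{\overline q+\alpha}\ge e^{1/(2k)} .
\end{equation}
There are $N>M(\overline q+\alpha)$ students.

\medskip
\noindent\textit{Prices rise across layers.} Consider any equilibrium. We may assume that $\|z\|_\infty\le\alpha$, as otherwise both conclusions hold. Every course then enrolls at most $\overline q+\alpha$ students, and every priced course enrolls at least $\overline q-\alpha>0$. Some student receives $\varnothing$, so every block costs more than $1$. Hence every layer has a priced course, and some block of the layer is assigned.

Let $\underline\pi_j$ be the lowest price of a block in layer $j$, and let $\overline\pi_j$ be the highest price of an assigned block in that layer. A student who holds a block of layer $j$ cannot afford any block of layer $j+1$. Therefore,
\begin{equation}
\label{eq:chain}
1<\underline\pi_1\le\overline\pi_1<\underline\pi_2\le\overline\pi_2<\dots<\underline\pi_L\le\overline\pi_L\le1+\beta .
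\end{equation}

\noindent\textit{Few layers contain a free course.} Suppose that layer $j$ contains a free course $c$, and let $P>0$ be the sum of the prices of its courses. The $k$ blocks that contain $c$ cover every other course of the layer exactly $g$ times. Their prices add up to $gP$, so $\underline\pi_j\le gP/k$. On the other hand, students spend at least $(\overline q-\alpha)P$ in this layer, and at most $n(\overline q+\alpha)/k$ students hold one of its blocks. Hence
\[
\overline\pi_j\ge\frac{kP}{n}\cdot\frac{\overline q-\alpha}{\overline q+\alpha},
\]
and \eqref{eq:large} gives $\overline\pi_j/\underline\pi_j\ge e^{1/(2k)}$. By \eqref{eq:chain}, at most $2k\ln(1+\beta)$ layers contain a free course.

\medskip
\noindent\textit{The remaining layers have large errors.} Take a layer in which all courses are priced, and let $y\in\mathbb{Z}^n$ count the students holding each of its blocks. The errors in this layer form the vector $By-\overline q\one=Bu$, where $u=y-(m+\tfrac12)\one$. Every entry of $u$ has absolute value at least $1/2$, so
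\[
\|Bu\|_2^2\ge(k-g)\|u\|_2^2\ge\frac{(k-g)n}{4}.
\]
Summing over at least $L-2k\ln(1+\beta)$ such layers gives the first conclusion. Any one such layer contains a course with $|z_c|\ge\sqrt{k-g}/2$, which gives the second.\qed

\makeatletter
\def\@currentlabel{4}\label{theorem:budgets-alias}
\makeatother

\newpage
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section{Proof of Theorem \ref{thm:balancing}}
\label{app:balancing}

Let $A$ be the matrix with columns $a_1,\dots,a_n$, let $G=A^\T A$, and let $Q$ be $G$ with its diagonal replaced by zeros. For a vector of signs $\eps$, we have $\|A\eps\|_2^2=\sum_i\|a_i\|_2^2+\eps^\T Q\eps$. We therefore need
\[
\|A\eps\|_\infty\le3620\qquad\text{and}\qquad\eps^\T Q\eps\le0 .
\]
Let $Q_+$ be the positive part of $Q$, obtained by replacing its negative eigenvalues with zeros, and let $\omega_i=(Q_+)_{ii}\ge0$. Since $\tr Q=0$, the negative eigenvalues of $Q$ sum to $-\sum_i\omega_i$. For $u\in[-1,1]^n$ and $\theta>0$, define
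\[
\Psi_\theta(u)=u^\T Qu+\theta\sum_i\omega_i\,\phi(u_i),\qquad\text{where }\phi(t)=\sqrt{1-t^2}.
\]
Lemma \ref{lem:start} makes $\Psi_\theta$ nonpositive for a small $\theta$. Lemma \ref{lem:push} raises $\theta$, and Lemma \ref{lem:finish} rounds once $\theta$ is large. A subscript $S$ denotes restriction to the indices in $S$, and vectors in $\R^S$ are extended by zeros.

\begin{lemma}
\label{lem:start}
There is $u\in[-1,1]^n$ with $\|Au\|_\infty\le1$ and $\Psi_{1/(2K^2)}(u)\le0$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be orthonormal eigenvectors of $Q$ that span its negative eigenspaces. The diagonal entries of $G$ are at most one, so $\|Af_j\|_2^2\le f_j^\T Qf_j+1\le1$. The stacked vectors $(f_j,Af_j)$ thus have length at most $\sqrt2$. By the Koml\'os theorem, there are signs such that $u=(\sqrt2K)^{-1}\sum_j\eps_jf_j$ satisfies $\|u\|_\infty\le1$ and $\|Au\|_\infty\le1$. Whatever the signs, $u^\T Qu=-\sum_i\omega_i/(2K^2)$. Since $\phi\le1$, the claim follows.
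\end{proof}

\begin{lemma}
\label{lem:push}
Let $\rho=1/(8K^2)$. For any $u\in[-1,1]^n$ and $\theta>0$, there is $u'\in[-1,1]^n$ with $\|A(u'-u)\|_\infty\le1$ and $\Psi_\theta(u')\le\Psi_{(1-\rho)\theta}(u)$.
\end{lemma}

\begin{proof}
Let $S=\{i:|u_i|<1\}$. If $S$ is empty, take $u'=u$. Otherwise, for $i\in S$, put $D_i=1-|u_i|$ and $\phi_i=\phi(u_i)$. With $D=\diag(D_i)$, define the $S\times S$ matrices
\[
Z=D^{-2}+G_S,\qquad P=Q_S-\frac\theta2\diag\big(\omega_i\phi_i^{-3}\big).
\]
The matrix $Z$ is positive definite, so $Z_{ii}(Z^{-1})_{ii}\ge1$ by the Cauchy--Schwarz inequality. Its off-diagonal part is $Q_S$. Hence
\[
\tr(Z^{-1}Q_S)=\sum_{i\in S}\big(1-Z_{ii}(Z^{-1})_{ii}\big)\le0 .
\]
Moreover, $\phi_i^4=D_i^2(2-D_i)^2$ and $1+D_i^2\le(1+D_i/2)^2$, because $D_i\le1$. So
\[
Z_{ii}\phi_i^4\le(1+D_i^2)(2-D_i)^2\le(2-D_i^2/2)^2\le4,
\]
and $(Z^{-1})_{ii}\ge\phi_i^4/4$. Together, these estimates give
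\begin{equation}
\label{eq:trace}
\tr(Z^{-1}P)\le-\frac\theta8\sum_{i\in S}\omega_i\phi_i .
\end{equation}

Let $(f_j)$ be an orthonormal basis of eigenvectors of $Z^{-1/2}PZ^{-1/2}$, and set $y_j=Z^{-1/2}f_j$. Then
\[
\|D^{-1}y_j\|_2^2+\|Ay_j\|_2^2=y_j^\T Zy_j=1 .
\]
Apply the Koml\'os theorem to the stacked vectors $(D^{-1}y_j,Ay_j)$. It gives signs such that $y=K^{-1}\sum_j\eps_jy_j$ satisfies $|y_i|\le D_i$ for $i\in S$ and $\|Ay\|_\infty\le1$. In particular, $u\pm y\in[-1,1]^n$. By the choice of basis, $y_j^\T Py_{j'}=0$ for $j\ne j'$. Thus, whatever the signs,
\begin{equation}
\label{eq:exact}
y^\T Py=K^{-2}\tr(Z^{-1}P).
\end{equation}

The second derivative $\phi''=-\phi^{-3}$ is concave on $(-1,1)$. The function $\tau\mapsto\frac12(\phi(u_i+\tau)+\phi(u_i-\tau))$ therefore has second derivative at most $-\phi_i^{-3}$ on $(-D_i,D_i)$, and its first derivative vanishes at zero. Integrating twice, and using continuity at the endpoints,
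\[
\tfrac12\big(\phi(u_i+y_i)+\phi(u_i-y_i)\big)\le\phi_i-\tfrac12\phi_i^{-3}y_i^2 .
\]
Combining this with \eqref{eq:trace} and \eqref{eq:exact}, and noting that $\phi(u_i)=0$ outside $S$, we obtain
\[
\tfrac12\big(\Psi_\theta(u+y)+\Psi_\theta(u-y)\big)\le\Psi_\theta(u)+y^\T Py\le\Psi_\theta(u)-\rho\theta\sum_i\omega_i\phi(u_i)=\Psi_{(1-\rho)\theta}(u).
\]
One of $u+y$ and $u-y$ is the required point.
\end{proof}

\begin{lemma}
\label{lem:finish}
For any $u\in[-1,1]^n$, there is $\eps\in\{-1,1\}^n$ with $\|A(\eps-u)\|_\infty\le2\sqrt2K$ and $\eps^\T Q\eps\le\Psi_{2K^2}(u)$.
\end{lemma}

\begin{proof}
Take any set $S$ of indices. Write $(Q_+)_S=\sum_j\gamma_jf_jf_j^\T$, where $(f_j)$ is an orthonormal basis of $\R^S$, $\gamma_j\ge0$, and $\sum_j\gamma_j=\sum_{i\in S}\omega_i$. For each $i\in S$, append to $a_i$ the $i$th coordinates of all the $f_j$. The appended part is a unit vector, so the result has length at most $\sqrt2$. The Koml\'os theorem gives $\sigma\in\{-1,1\}^S$ with $\|A\sigma\|_\infty\le\sqrt2K$ and $|f_j\cdot\sigma|\le\sqrt2K$ for all $j$. Hence
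\begin{equation}
\label{eq:loss}
\sigma^\T Q\sigma\le\sigma^\T Q_+\sigma=\sum_j\gamma_j(f_j\cdot\sigma)^2\le2K^2\sum_{i\in S}\omega_i .
\end{equation}

Now apply Lemma \ref{lem:bits} with one group $\{i^+,i^-\}$ for each $i$, identifying $\Lambda$ with $[-1,1]^n$ through $u_i=\lambda_{i^+}-\lambda_{i^-}$. Take $X\lambda=Au$ and
\[
\Phi=u^\T Qu+2K^2\sum_i\omega_i(1-u_i^2).
\]
A pairing corresponds to a set $S$, and a signing of it changes $u$ by $2\sigma$ for some $\sigma\in\{-1,1\}^S$. By \eqref{eq:loss}, the hypothesis of the lemma holds with $\kappa=2\sqrt2K$. We obtain signs $\eps$ with $\|A(\eps-u)\|_\infty\le2\sqrt2K$ and $\eps^\T Q\eps=\Phi(\eps)\le\Phi(u)$. Finally, $\Phi(u)\le\Psi_{2K^2}(u)$ because $1-t^2\le\phi(t)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:balancing}.} Let $\theta_\ell=(1-\rho)^{-\ell}/(2K^2)$ and $T=\lceil8K^2\ln(4K^4)\rceil$. Then $\theta_T\ge e^{\rho T}/(2K^2)\ge2K^2$. Lemma \ref{lem:start} gives a point $u^0$ with $\|Au^0\|_\infty\le1$ and $\Psi_{\theta_0}(u^0)\le0$. Apply Lemma \ref{lem:push} successively with $\theta=\theta_1,\dots,\theta_T$. Since $(1-\rho)\theta_\ell=\theta_{\ell-1}$, we obtain points $u^1,\dots,u^T$ with
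\[
\Psi_{\theta_\ell}(u^\ell)\le\Psi_{\theta_{\ell-1}}(u^{\ell-1})\le0\qquad\text{and}\qquad\|Au^\ell\|_\infty\le1+\ell .
\]
The function $\Psi_\theta$ is nondecreasing in $\theta$, so $\Psi_{2K^2}(u^T)\le0$. Lemma \ref{lem:finish} then yields signs with $\eps^\T Q\eps\le0$ and $\|A\eps\|_\infty\le1+T+2\sqrt2K$. For $K=7$, we have $T=3595$, and this bound is less than $3620$.\qed

\newpage
\end{document}
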